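\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Def]{Example}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Tria}{\operatorname{Tria}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\rHom}{\mathbb R\!\operatorname{Hom}}
\newcommand{\otimesL}{\otimes^{\mathbb L}}

\begin{document}

\begin{center}
{\Large\bf Lengths and composition factors of stratifications\\ of derived module categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
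\end{center}

\begin{abstract}
For a ring $A$, let $\LL(A)$ be the set of lengths of the stratifications of $\D(A)$ by derived categories of rings. We determine which sets occur. Apart from $\{1\}$, finite-dimensional algebras over any given field realise exactly the nonempty finite subsets of $\{2,3,\dots\}$. Every nonempty subset of $\{2,3,\dots,\infty\}$ is realised by a simple principal ideal domain or by a hereditary artinian ring with two simple modules. In particular, one derived category can have both a finite and an infinite stratification. This answers a question of Chen and Xi, and shows that the Jordan--H\"older theorem for hereditary artin algebras does not extend to hereditary artinian rings. We also show that every finite-dimensional algebra occurs as a term in an iterated recollement of a finite-dimensional algebra that has a stratification of length two.
\end{abstract}

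\tableofcontents

\section{Introduction}

A recollement cuts the derived category of a ring into two pieces. If both pieces are again derived categories of rings, the cutting can be repeated, and it is natural to ask for a Jordan--H\"older theorem. In this paper we determine how far such a theorem can fail.

Recollements come from \cite{BBD}, and the uniqueness problem goes back to the work of Cline, Parshall and Scott \cite{CPS}. Angeleri H\"ugel, Koenig and Liu proved a Jordan--H\"older theorem for hereditary artin algebras and for piecewise hereditary algebras \cite{AKL,AKL2}. Liu and Yang proved one for group algebras \cite{LY}. The first counterexamples were found by Chen and Xi \cite{CX1,CX2}, using the recollements induced by good tilting modules. Those recollements were recently extended to big tilting complexes, with the derived category of an exact category as left term \cite{PX}. Finite-dimensional counterexamples appear in \cite{AKLY,Kalck,LY2}. A different notion of length, defined by chains of thick subcategories, is studied in \cite{HKO}.

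The known counterexamples exhibit particular pairs of stratifications, and leave open whether there is any constraint at all. For example, Chen and Xi asked at the end of \cite{CX1} whether a stratification of finite length can coexist with one of infinite length. To settle such questions we construct rings for which \emph{all} stratifications can be listed.

\begin{Def}\rm\cite{AKL,AKLY}
A nonzero ring $A$ is \emph{derived simple} if $\D(A)$ has no nontrivial recollement by derived categories of rings. A \emph{stratification} of $\D(A)$ is a full rooted binary tree of derived categories of nonzero rings, with root $\D(A)$, in which every inner node is a recollement of its two children and every leaf is derived simple. The leaves are the \emph{composition factors}. The \emph{length} is the number of leaves if the tree is finite, and is $\infty$ otherwise. We write $\LL(A)$ for the set of all lengths.
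\end{Def}

Thus $\LL(A)=\{1\}$ if $A$ is derived simple, and otherwise $\LL(A)$ is a nonempty subset of $\{2,3,\dots,\infty\}$. For a finite-dimensional algebra, every length is bounded by the number of simple modules \cite[Theorem I(b)]{AKLY}. Our first two theorems say that there are no other restrictions.

\begin{Theo}\label{thm:fd}
Let $k$ be a field and $\Sigma$ a finite simplicial complex. There is a finite-dimensional $k$-algebra $A$ whose nontrivial recollements by derived categories of rings correspond, up to equivalence, bijectively to the nonempty faces of $\Sigma$, and
\[
\LL(A)=\{\,|S|+1\mid S\text{ is a maximal face of }\Sigma\,\}.
\]
In particular, every nonempty finite subset of $\{2,3,\dots\}$ is the set of lengths of a finite-dimensional $k$-algebra.
\end{Theo}

\begin{Theo}\label{thm:her}
Let $\LL$ be a nonempty subset of $\{2,3,\dots,\infty\}$.
\begin{enumerate}
\item[(1)] If $2\notin\LL$, then $\LL=\LL(R)$ for a simple principal ideal domain $R$.
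\item[(2)] If $2\in\LL$, then $\LL=\LL(\Gamma)$ for a hereditary artinian ring $\Gamma$ with two simple modules.
\end{enumerate}
These rings can be chosen to be algebras over any given field of characteristic zero.
\end{Theo}

The case $\LL=\{2,\infty\}$ answers the question of Chen and Xi. It can be realised so that all composition factors of both stratifications are fields (Example~\ref{ex:inf}). Part (2) also shows that the main theorem of \cite{AKL} fails for hereditary artinian rings.

The third theorem concerns the factors. It shows that a short stratification places no restriction on the factors of another one.

\begin{Theo}\label{thm:fac}
Let $C$ be a nonzero finite-dimensional algebra over a field $k$, and put $\Lambda=k[x,y]/(x^2,y^2)$. There are finite-dimensional $k$-algebras $A,A_1,B,B'$, with $B$ and $B'$ derived simple, such that
\begin{enumerate}
\item[(1)] $\D(A)$ is a recollement of $\D(B)$ and $\D(\Lambda)$;
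\item[(2)] $\D(A)$ is a recollement of $\D(A_1)$ and $\D(\Lambda)$, and $\D(A_1)$ is a recollement of $\D(B')$ and $\D(C)$.
\end{enumerate}
Hence $\D(A)$ has a stratification of length two, while every stratification of $\D(C)$ extends to one of $\D(A)$ with two more factors.
\end{Theo}

For finite-dimensional algebras, we attach copies of $\Lambda$ to a given algebra along two Tor-independent, non-free $\Lambda$-modules. Tor-independence produces recollements. Non-freeness produces socle elements, which force every exceptional complex to be a sum of shifted projectives. A set of attached vertices then yields a recollement of rings precisely when certain subspaces are independent. Socle conditions have been used before to bound exceptional complexes, notably by Li \cite{Li}.

For hereditary rings, we build a differential field $K$ in which a prescribed family of first-order equations is solvable and all other first cohomology groups are infinite-dimensional. The stratifications of $K[\partial]$ are then governed by the cliques of a Cayley graph. The use of solvable differential equations to kill extensions is due to Cozzens \cite{Cozzens}, and the associated artinian rings were studied by Ringel \cite{Ringel}. The new point is to kill only a chosen set of extensions.

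All results concern unbounded derived categories. We do not determine the possible sets of lengths for finite-dimensional algebras of finite global dimension.

Section~\ref{sec:pre} collects standard facts. Theorems~\ref{thm:fd} and~\ref{thm:fac} are proved in Section~\ref{sec:fd}, and Theorem~\ref{thm:her} in Section~\ref{sec:her}. Section~\ref{sec:ex} contains two examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Modules are left modules unless stated otherwise, and endomorphism rings act on the right. The Jacobson radical of $A$ is $J(A)$. We write $\D(A)$ for the unbounded derived category of a ring or dg algebra $A$, and $\D^c(A)$ for its compact objects. For an object $X$, the thick and localising subcategories generated by $X$ are $\thick(X)$ and $\Tria(X)$, and
\[
X^\perp=\{Y\mid \Hom(X,Y[n])=0\text{ for all }n\in\mathbb Z\}.
\]
An object $X$ is \emph{exceptional} if it is compact and $\Hom(X,X[n])=0$ for $n\ne0$.

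A \emph{derived module category} is a triangulated category equivalent to the derived category of a ring. Such a category has an exceptional generator, and each of its compact objects $Y$ satisfies $\Hom(Y,Y[n])=0$ for $|n|\gg0$.

\subsection{Recollements generated by compact objects}

The following facts are standard; see \cite{Neeman} for (1), and \cite{Keller} and \cite[Section 2]{AKL} for (2) and (3).

\begin{Lem}\label{lem:std}
Let $A$ be a ring and $X\in\D^c(A)$.
\begin{enumerate}
\item[(1)] $\D(A)$ is a recollement with left term $X^\perp$ and right term $\Tria(X)$. The left adjoint $\lambda$ of the inclusion of $X^\perp$ sends $A$ to a compact generator and induces a fully faithful functor $\D^c(A)/\thick(X)\to X^\perp$. Every compact object of $X^\perp$ is a direct summand of an object in its image.
\item[(2)] If $X$ is exceptional, then $\Tria(X)\simeq\D(\End X)$. If $\lambda A$ is a module, then $X^\perp\simeq\D(\End\lambda A)$, and the inclusion of $X^\perp$ is restriction along $A\to\End\lambda A$.
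\item[(3)] Every recollement of $\D(A)$ by derived module categories is equivalent to one as in \textup{(1)} with $X$ exceptional.
\end{enumerate}
\end{Lem}

Call a recollement \emph{admissible} if both outer terms are nonzero derived module categories. To find the admissible recollements, we must find the exceptional objects $X\ne0$ for which $X^\perp$ is a nonzero derived module category.

For an idempotent $e$ and $X=Ae$, there is a triangle
\begin{equation}\label{eq:idem}
Ae\otimesL_{eAe}eA\longrightarrow A\longrightarrow\lambda A\longrightarrow .
\end{equation}
If its first term is isomorphic to $AeA$ by multiplication, then $(Ae)^\perp\simeq\D(A/AeA)$.

\section{Stratifications of finite-dimensional algebras}\label{sec:fd}

In this section $k$ is any field, algebras are finite-dimensional over $k$, and $\otimes=\otimes_k$.

\subsection{Three obstructions to recollements}

An element $z$ of an algebra $A$ is a \emph{socle element} if $z\neq0$ and $J(A)z=0=zJ(A)$.

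\begin{Lem}\label{lem:socle}
Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents of $A$. Suppose that $e_bAe_a$ contains a socle element whenever $e_aAe_b\ne0$. Then every exceptional object of $\D(A)$ is a direct sum of shifts of the modules $Ae_a$.
\end{Lem}

\begin{proof}
By hypothesis, the relation $e_aAe_b\ne0$ is symmetric, and every nonzero $e_aAe_b$ contains a socle element. Let $X$ be a bounded complex of finitely generated projectives whose differential lies in the radical and is nonzero. Put $E=\Hom^\bullet_A(X,X)$. Then $E^1\ne0$, so $E^{-1}\ne0$ by symmetry.

Let $d<0$ be minimal with $E^d\ne0$. Choose $z\in E^d$ with a single nonzero matrix entry, which is a socle element. Both composites of $z$ with the differential vanish, so $z$ is a cocycle. It is not a boundary, since $E^{d-1}=0$. Hence $X$ is not exceptional.
\end{proof}

In particular, if $A$ is a product of $r$ local algebras, its admissible recollements come from central idempotents, and $\LL(A)=\{r\}$.

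\begin{Lem}\label{lem:tor}
Let $e\in A$ be an idempotent and $T$ a simple $eAe$-module. Suppose that $T$ is a direct summand of $eA$, that $T^*=\Hom_k(T,k)$ is a direct summand of $Ae$, and that $T$ is a direct summand of its own first syzygy. Then $(Ae)^\perp$ is not a derived module category.
\end{Lem}

\begin{proof}
The module $T$ is a summand of all its syzygies, so $\Tor_i^{eAe}(T^*,T)\ne0$ for all $i$. By \eqref{eq:idem}, for every $i\ge2$ we have
\[
\Hom(\lambda A,\lambda A[-i])=H^{-i}(\lambda A)\simeq\Tor_{i-1}^{eAe}(Ae,eA)\ne0 .
\]
This is impossible for a compact object of a derived module category.
\end{proof}

When applying this lemma, we use that a simple submodule which is not contained in the radical is a direct summand.

\begin{Lem}\label{lem:neg}
Let $\varepsilon:A\to k$ be an algebra homomorphism and $\mathcal K\ne0$ a vector space, viewed as an $A$-bimodule through $\varepsilon$. Let $Q=A\ltimes\mathcal K[1]$ be the trivial extension, with $\mathcal K$ in degree $-1$ and zero differential. If $e\in A$ is an idempotent with $\varepsilon(e)=0$, then $(Qe)^\perp\subseteq\D(Q)$ is not a derived module category.
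\end{Lem}

\begin{proof}
Choose $0\ne\kappa\in\mathcal K$ and a linear retraction $\mathcal K\to k\kappa$. We obtain a homomorphism $Q\to E=k\oplus k\kappa$ of graded algebras, and $Q$-bimodule maps $k\kappa\to Q\to E$ whose composite is the inclusion. Restriction maps $\D(E)$ into $(Qe)^\perp$ and preserves coproducts.

Let $T$ be a compact generator of $(Qe)^\perp$. By adjunction, $T_E=E\otimesL_QT$ is compact and nonzero. It therefore has a minimal model $E\otimes Y$, where $Y\ne0$ is a finite-dimensional graded space and the differential has image in $\kappa\otimes Y$. Apply $\rHom_Q(T,-)$ to
\[
k\kappa\otimesL_QT\longrightarrow T\longrightarrow T_E .
\]
By adjunction, the resulting composite is the inclusion of complexes
\[
\kappa\otimes\End_k(Y)\longrightarrow E\otimes\End_k(Y).
\]
Let $d\le0$ be the lowest degree of $\End_k(Y)$. The source has zero differential, and the target vanishes in degrees below $d-1$. So the composite is nonzero on $H^{d-1}$. It factors through $\Hom(T,T[d-1])$, and thus $T$ is not exceptional.
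\end{proof}

\subsection{Attaching vertices}

Put $\Lambda=k[x,y]/(x^2,y^2)$, $M=\Lambda/(y)$ and $N=\Lambda/(x)$. Since $\Lambda=k[x]/(x^2)\otimes k[y]/(y^2)$, we have
\begin{equation}\label{eq:MN}
M\otimesL_\Lambda N\simeq k .
\end{equation}
The corresponding pairing $\langle m,n\rangle$ is the product of the constant terms.

Let $D$ be an algebra and $V$ a finite set. For each $v\in V$, let $U_v$ and $U'_v$ be nonzero semisimple left and right $D$-modules, respectively, and let
\[
\mu_v:U_v\otimes U'_v\longrightarrow J(D)
\]
be a bimodule map. Define an algebra $A=D\langle\mu_v\mid v\in V\rangle$ with identity $1_D+\sum_vf_v$ by
\[
1_DA1_D=D,\qquad f_vAf_v=\Lambda,\qquad 1_DAf_v=U_v\otimes M,\qquad f_vA1_D=N\otimes U'_v,
\]
and $f_vAf_w=0$ for $v\ne w$. The products are the given module actions, together with
\[
(u\otimes m)(n\otimes u')=\langle m,n\rangle\,\mu_v(u\otimes u'),\qquad (N\otimes U'_v)(U_w\otimes M)=0\quad(v,w\in V).
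\]
The multiplication is associative because $J(D)$ annihilates all $U_v$ and $U'_v$. The following are socle elements of $A$:
\begin{equation}\label{eq:soc}
xy\in f_vAf_v,\qquad u\otimes x\ \ (0\ne u\in U_v),\qquad y\otimes u'\ \ (0\ne u'\in U'_v).
\end{equation}
So is every socle element of $D$ that lies in $J(D)$.

For $S\subseteq V$, put $f_S=\sum_{v\in S}f_v$ and
\[
\mu_S=\sum_{v\in S}\mu_v:\ \bigoplus_{v\in S}U_v\otimes U'_v\longrightarrow D,\qquad \mathcal K_S=\Ker\mu_S .
\]
Then $f_SAf_S=\Lambda^S$. The quotient $A_S=A/Af_SA$ is obtained by attaching the vertices of $V\setminus S$ to $D/\Img\mu_S$.

\begin{Lem}\label{lem:attach}
Suppose that $\mathcal K_S$ is a bimodule direct summand of the domain of $\mu_S$. Then
\[
(Af_S)^\perp\simeq\D(A_S\ltimes\mathcal K_S[1]).
\]
For an idempotent $e\in D$, the object $\lambda(Ae)$ corresponds to $(A_S\ltimes\mathcal K_S[1])e$. In particular, if $S\neq\emptyset$ and $\mu_S$ is injective, then $\D(A)$ is a recollement of $\D(A_S)$ and $\D(\Lambda^S)$.
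\end{Lem}

\begin{proof}
Write $f=f_S$ and $g=1-f$. By \eqref{eq:MN}, the complex $Af\otimesL_{fAf}fA$ is concentrated in degree zero. Thus $\lambda A$ is the dg algebra
\[
Q=\bigl[Af\otimes_{fAf}fA\longrightarrow A\bigr]
\]
in degrees $-1$ and $0$, in which the degree $-1$ part has square zero. Since $Qf$ is acyclic, $Qg=\lambda(Ag)$ is a compact generator of $(Af)^\perp$. Moreover,
\[
\rHom_A(Qg,Qg)\simeq\rHom_A(Ag,Qg)=gQg .
\]
So right multiplication is a quasi-isomorphism from $gQg$ to the derived endomorphism algebra of $Qg$. By \cite{Keller}, $(Af)^\perp\simeq\D(gQg)$. Now
\[
gQg=\Bigl[\bigoplus_{v\in S}U_v\otimes U'_v\xrightarrow{\ \mu_S\ }gAg\Bigr],
\]
and $gAg$ acts on the first term through $D/J(D)$. A complement of $\mathcal K_S$, together with its image, is therefore an acyclic dg ideal. The quotient by this ideal is $A_S\ltimes\mathcal K_S[1]$.
\end{proof}

\subsection{Prescribing the lengths}

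Let $D=k\oplus W$ with $W^2=0$, and write $e_0=1_D$. Take $U'_v=k$ and $U_v=I_v$, where the $I_v$ are nonzero vector spaces on which $W$ acts as zero. The $\mu_v$ are then arbitrary linear maps $I_v\to W$. We call $A=D\langle\mu_v\mid v\in V\rangle$ \emph{special} if $\Img\mu_V\ne W$. If $A$ is special, so is every $A_S$.

\begin{Prop}\label{prop:special}
Let $A$ be special. Up to equivalence, the admissible recollements of $\D(A)$ are exactly those generated by $Af_S$, where $S\ne\emptyset$ and $\mu_S$ is injective. Their outer terms are $\D(A_S)$ and $\D(\Lambda^S)$.
\end{Prop}

\begin{proof}
The nonzero elements of $W$ and the elements \eqref{eq:soc} verify the hypothesis of Lemma~\ref{lem:socle}. So every admissible recollement is generated by $Ae$, where $e\ne0,1$ has the form $f_S$ or $e_0+f_S$.

Suppose that $e=e_0+f_S$, and choose $w\in V\setminus S$. Let $T=k$ be the simple $eAe$-module at $e_0$. Then $eAf_w=I_w\otimes M$ is a sum of copies of $T$, and $f_wAe=N$ is a sum of copies of $T^*$. An element of $W\setminus\Img\mu_V$ spans a direct summand $T$ of $J(eAe)e_0$. Lemma~\ref{lem:tor} excludes this case.

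Suppose that $e=f_S$. Lemma~\ref{lem:attach} applies, since $D$ acts on the domain of $\mu_S$ through $k$. If $\mathcal K_S\ne0$, then $(Ae)^\perp$ is not a derived module category, by Lemma~\ref{lem:neg} with the zero idempotent. If $\mathcal K_S=0$, we obtain the stated recollement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fd}]
Let $V$ be the vertex set of $\Sigma$. For each minimal non-face $G$, put $W_G=k^G/k(1,\dots,1)$. Set
\[
W=k\epsilon\oplus k^V\oplus\bigoplus_GW_G .
\]
Let $I_v$ have a basis consisting of a vector $i_v$ and one vector $i_{G,v}$ for each $G\ni v$. Let $\mu_v$ send $i_v$ and $i_{G,v}$ to the $v$-th coordinate vectors of $k^V$ and $W_G$, respectively. The resulting algebra $A$ is special. The space $\mathcal K_S$ has a basis indexed by the minimal non-faces contained in $S$. Hence $\mu_S$ is injective if and only if $S\in\Sigma$, and the first assertion follows from Proposition~\ref{prop:special}.

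Let $S\in\Sigma$ and $S'\subseteq V\setminus S$. The map induced by $\mu_{S'}$ into $W/\Img\mu_S$ is injective if and only if $S\cup S'\in\Sigma$. Apply Proposition~\ref{prop:special} to each $A_S$ in turn. A stratification of $\D(A)$ then consists of a chain
\[
\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_r
\]
ending in a maximal face, together with stratifications of the algebras $\Lambda^{S_i\setminus S_{i-1}}$. Every such chain occurs. The factors are $|S_r|$ copies of $\Lambda$ and the algebra $A_{S_r}$. This gives the formula for $\LL(A)$.

For the last assertion, given a finite set $\LL$, take for $\Sigma$ the disjoint union of one simplex with $\ell-1$ vertices for each $\ell\in\LL$.
\end{proof}

\subsection{Prescribing a factor}

\begin{proof}[Proof of Theorem~\ref{thm:fac}]
We may assume that $C$ is basic. Let $\widetilde C$ be a copy of the vector space $C$, put $W=k\epsilon\oplus\widetilde C$, and define
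\[
D_0=\begin{pmatrix}k\oplus W&C\\ C&C\end{pmatrix}.
\]
The two off-diagonal entries are the right and left regular $C$-modules. The space $W$ annihilates itself and both of them. The product of an upper right entry $c$ with a lower left entry $c'$ is $\widetilde{cc'}$, and the product in the other order is zero. Let $e_0$ and $g$ be the two diagonal idempotents, and let $\varepsilon:D_0\to k$ be the character at $e_0$. Put
\[
\overline D=D_0/J(D_0),\qquad Z=\overline D\otimes\overline D,\qquad D=D_0\ltimes Z,\qquad I=\widetilde C\oplus e_0Ze_0 .
\]
The algebra $D$ acts on the ideal $I$ through $\varepsilon$ on both sides.

Attach two vertices $u$ and $w$ to $D$. For $u$, take $U_u=U'_u=\overline D$ and let $\mu_u$ be the inclusion of $Z$. For $w$, take $U_w=I$ and $U'_w=k$, and let $\mu_w$ be the inclusion of $I$. Let $A$ be the resulting algebra, and put $A_1=A_{\{u\}}$ and $B=A_{\{w\}}$. Both $\mu_u$ and $\mu_w$ are injective. Lemma~\ref{lem:attach} therefore gives the two recollements of $\D(A)$.

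\medskip
\textbf{Step 1: the algebra $A_1$.}
This algebra is obtained by attaching $w$ to $D_0$. We have $gA_1g=C$, and both $A_1g$ and $gA_1$ are free of rank two over $C$. Multiplication maps $A_1g\otimes_CgA_1\simeq C^4$ isomorphically onto the sum of $\widetilde C$ and the three entries $C$ of $D_0$. So $\D(A_1)$ is a recollement of $\D(B')$ and $\D(C)$, where $B'=A_1/A_1gA_1$. The algebra $B'$ is special, with $W=k\epsilon$ and a single attaching map, which is zero. It is derived simple by Proposition~\ref{prop:special}.

\medskip
\textbf{Step 2: the algebra $B$ is derived simple.}
Put $D_0'=D_0/\widetilde C$ and $Z'=Z/e_0Ze_0$. Then $B$ is obtained by attaching $u$ to $D'=D'_0\ltimes Z'$ along the projection $Z\to Z'$. Its primitive idempotents are $e_0$, $f_u$, and primitive idempotents $g_1,\dots,g_r$ of $C$. For every ordered pair of these, the corresponding component of $B$ contains a socle element: take $\epsilon$, an element of $Z'$, or one of the elements \eqref{eq:soc}. By Lemma~\ref{lem:socle}, it suffices to show that $(Be)^\perp$ is not a derived module category whenever $e\ne0,1$ is a sum of these idempotents.

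\emph{Case 1: $f_u$ does not occur in $e$.}
Then $eBe=eD'e$. The modules $eBf_u=e\overline D\otimes M$ and $f_uBe=N\otimes\overline De$ are semisimple, and contain every simple left and right $eBe$-module, respectively. If $e_0$ occurs in $e$, put $z=\epsilon$. Otherwise choose $g_a$ occurring in $e$ and $0\ne z\in g_aZ'g_a$. In either case $z$ is a socle element of $D'$ outside $J(D')^2$. So the simple $eBe$-module at that vertex is a summand of its own syzygy, and Lemma~\ref{lem:tor} applies.

\emph{Case 2: both $f_u$ and $e_0$ occur in $e$.}
Choose $g_a$ not occurring in $e$. Let $z_1\in e_0Bg_a$ and $z_2\in g_aBe_0$ be the copies of $g_a$ in the two off-diagonal entries of $D'_0$. Then
\[
J(B)z_1=0,\qquad z_2J(B)=0,\qquad z_1,z_2,\epsilon\notin J(B)^2 .
\]
Since $B$ is basic, $eBg_a$ and $g_aBe$ lie in $J(B)$. Hence $z_1$ spans a direct summand of $eB$, and $z_2$ spans a direct summand of $Be$. These are the simple left and right $eBe$-modules at $e_0$. The element $\epsilon$ shows that the left one is a summand of its own syzygy. Lemma~\ref{lem:tor} applies again.

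\emph{Case 3: $f_u$ occurs in $e$ and $e_0$ does not.}
The kernel of $Z\to Z'$ is the bimodule summand $e_0Ze_0=k$. By Lemma~\ref{lem:attach}, $(Bf_u)^\perp\simeq\D(Q)$ with $Q=D'_0\ltimes k[1]$. Under this equivalence, $(Be)^\perp$ becomes $(Qe')^\perp$ with $e'=e-f_u$. Since $\varepsilon(e')=0$, Lemma~\ref{lem:neg} applies.

\medskip
Finally, $\Lambda$ is local and hence derived simple. So (1) is a stratification of length two.
\end{proof}

\section{Stratifications of hereditary rings}\label{sec:her}

Fix an algebraically closed field $F$ of characteristic zero and a subset $\Omega\subseteq F$ with $0\in\Omega=-\Omega$.

\subsection{Differential fields with prescribed cohomology}

Let $K\supseteq F$ be a field with an $F$-linear derivation $a\mapsto a'$. The ring $R=K[\partial]$, with $\partial a=a\partial+a'$, is a left and right principal ideal domain. It is simple if the derivation is nonzero. A \emph{differential module} is an $R$-module of finite dimension over $K$. Every finitely generated $R$-module is the direct sum of a free module and a differential module.

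Write $H^0(V)$ and $H^1(V)$ for the kernel and cokernel of $\partial$ on $V$. For differential modules $V$ and $W$ one has
\[
\Ext^i_R(V,W)\simeq H^i(\Hom_K(V,W))\qquad(i=0,1).
\]
If the field of constants of $K$ is $F$, then $\dim_FH^0(V)\le\dim_KV$. See \cite{PS} for background. For $c\in K$, let $L_c$ be $K$ with $\partial$ acting by $a\mapsto a'+ca$. Every rank one module has this form, and $L_c\otimes_KL_d\simeq L_{c+d}$.

\begin{Prop}\label{prop:field}
There is a differential field $K$ with field of constants $F$ such that
\begin{enumerate}
\item[(1)] the modules $L_c$ with $c\in F$ are pairwise non-isomorphic;
\item[(2)] $H^1(L_\omega)=0$ for all $\omega\in\Omega$;
\item[(3)] $\dim_FH^1(V)=\infty$ for every simple differential module $V$ that is not isomorphic to any $L_\omega$ with $\omega\in\Omega$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use two kinds of extension $E\subseteq E_1$ of differential fields. Let $V$ be a simple differential module over $E$, and put $V_1=E_1\otimes_EV$.

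\medskip
\textbf{Type I.}
Let $E_1=E(z_0,z_1,\dots)$ with $z_i'=z_{i+1}$. Let $\xi\in V_1\setminus V$, and let $z_r$ be the last variable on which $\xi$ depends. Then $\partial\xi$ depends on $z_{r+1}$, since the partial derivative of $\xi$ with respect to $z_r$ is nonzero. Consequently $H^0(V_1)=H^0(V)$, and
\[
(E(z_0)\otimes_EV)\cap\partial V_1=\partial V .
\]
So $H^1(V)\to H^1(V_1)$ is injective and $\dim_FH^1(V_1)=\infty$.

\medskip
\textbf{Type II.}
Let $\omega\in\Omega$ and $a\in E$, and assume that $b'+\omega b=a$ has no solution $b\in E$. Let $E_1=E(t)$, with $t$ transcendental and $t'=a-\omega t$. We claim that $H^0(V_1)=H^0(V)$, and that $H^1(V)\to H^1(V_1)$ is injective unless $V\simeq L_\omega$.

No monic polynomial $q=t^d+bt^{d-1}+\cdots$ with $d\ge1$ divides its derivative $q'$. Otherwise $q'=-d\omega q$, and the coefficient of $t^{d-1}$ gives $b'+\omega b=-da$, contrary to the choice of $a$. Hence $\partial$ raises the order of every pole of an element of $V_1$.

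Now let $\xi\in V_1\setminus V$ satisfy $\partial\xi\in V$. Then $\xi$ has no poles, so $\xi=\sum_{j\le d}t^jv_j$ with $d\ge1$ and $v_d\ne0$. The coefficient of $t^d$ in $\partial\xi$ gives $\partial v_d=d\omega v_d$. Since $V$ is simple, $V=Ev_d\simeq L_{d\omega}$. Write $v_{d-1}=bv_d$. The coefficient of $t^{d-1}$ in $\partial\xi$ is
\[
(b'+\omega b+da)\,v_d\ne0 .
\]
Therefore $d=1$, $V\simeq L_\omega$ and $\partial\xi\ne0$. This proves the claim.

\medskip
Start with $K_0=F$ and the zero derivation. Obtain $K_{n+1}$ from $K_n$ by one extension of type I, followed by a transfinite sequence of extensions of type II which makes $b'+\omega b=a$ solvable for all $a\in K_n$ and $\omega\in\Omega$. Put $K=\bigcup_nK_n$. Then (2) holds.

For $c\in F$, the module $L_c$ is simple at every stage, so $H^0(L_c)$ never changes. It equals $F$ for $c=0$ and vanishes otherwise. This identifies the constants and proves (1).

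A module $V$ as in (3) is defined over some $K_n$. Over every intermediate field it is simple and not isomorphic to any $L_\omega$. Its $H^1$ is infinite-dimensional after the next extension of type I, and all later transition maps are injective. Since $H^1$ commutes with directed unions, (3) follows.
\end{proof}

Fix such a field $K$. Its derivation is nonzero by (2), so $R=K[\partial]$ is simple. Let $\mathscr G$ be the graph whose vertices are the isomorphism classes of rank one modules, with distinct $L$ and $L'$ adjacent if $\Hom_K(L,L')\simeq L_\omega$ for some $\omega\in\Omega$. A \emph{clique} is a set of pairwise adjacent vertices. For rank one modules we have $\End_R(L)=F$ and
\begin{equation}\label{eq:adj}
\Ext^1_R(L,L')=0\quad\Longleftrightarrow\quad L\text{ and }L'\text{ are isomorphic or adjacent}.
\end{equation}

\begin{Lem}\label{lem:rigid}
A differential module $V$ with $\Ext^1_R(V,V)=0$ is a direct sum of rank one modules.
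\end{Lem}

\begin{proof}
All groups $H^0$ are finite-dimensional over $F$. By the long exact sequence, finite-dimensionality of $H^1$ therefore passes to subquotients. Hence every composition factor of $\End_K(V)$ is some $L_\omega$ with $\omega\in\Omega$.

Let $W$ be a composition factor of $V$, of dimension $d$. Then $H^0(\End_KW)$ is a finite-dimensional division algebra over $F$, and so equals $F$. Suppose that $d>1$. The traceless part of $\End_K(W)$ is a nonzero subquotient of $\End_K(V)$, so it contains some $L_\omega$. This gives a nonzero, hence bijective, homomorphism $L_\omega\otimes_KW\to W$. Top exterior powers give $L_{d\omega}\simeq L_0$, so $\omega=0$. Thus $H^0(\End_KW)=F$ contains a nonzero element of trace zero, which is absurd.

So all composition factors $W,W'$ of $V$ have rank one. Each $\Hom_K(W,W')$ is a subquotient of $\End_K(V)$, so $\Ext_R^1(W,W')=0$. Hence $V$ is semisimple.
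\end{proof}

\subsection{The associated artinian ring}

Put
\[
\Gamma=\begin{pmatrix}K&K\oplus K\partial\\0&K\end{pmatrix}.
\]
This is a hereditary ring with two simple modules, and it is artinian on both sides. A finitely generated $\Gamma$-module $Y$ consists of finite-dimensional $K$-spaces $U$ and $V$, a linear map $\alpha:U\to V$, and an additive map $\nabla:U\to V$ with
\[
\nabla(au)=a\nabla(u)+a'\alpha(u).
\]
The modules with $\alpha$ bijective are the differential modules. They form a full subcategory closed under extensions, so their groups $\Hom$ and $\Ext^1$ are the same over $\Gamma$ and over $R$.

Let $P=(0,K)$ be the simple projective module and $I=(K,0)$ the simple injective module. The \emph{defect} of $Y$ is $\delta(Y)=\dim V-\dim U$. Call $Y$ \emph{regular} if $\delta(Y)=0$ and $Y$ has no submodule of negative defect. The next lemma belongs to the theory of tame bimodules \cite{DR,Ringel}; we include a proof.

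\begin{Lem}\label{lem:gamma}
Let $Y$ be a finitely generated $\Gamma$-module and $L$ a differential module of rank one.
\begin{enumerate}
\item[(1)] If $\delta(Y)>0$, then $\Hom(Y,L)\ne0$. If $\delta(Y)<0$, then $\Hom(L,Y)\ne0$.
\item[(2)] If $Y$ has no summand $P$, every nonzero map $Y\to L$ is surjective. If $Y$ has no summand $I$, every nonzero map $L\to Y$ is injective.
\item[(3)] If $Y$ is regular and $\Ext^1_\Gamma(Y,Y)=0$, then $Y$ is a differential module.
\item[(4)] If $Y$ is indecomposable and not regular, then $\Tria(Y)\simeq\D(K)\simeq Y^\perp$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $L=L_c$. Maps $L\to Y$ correspond to vectors $u\in U$ with $\nabla u=c\,\alpha u$. Maps $Y\to L$ correspond to functionals $\xi$ on $V$ with $\xi(\nabla u)=\xi(\alpha u)'+c\,\xi(\alpha u)$ for $u$ in a basis of $U$. In each case of (1), this is a homogeneous system of linear differential equations with more unknowns than equations. The $R$-module presented by such a system has a free summand, and so maps nontrivially to $L_0=K$. Thus the system has a nonzero solution.

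(2) The only proper nonzero submodule of $L$ is $P$, and $L/P\simeq I$.

(3) Let $E=(K,K)$ with $\alpha=0$ and $\nabla=1$. It has a non-split self-extension, given on $U=V=K^2$ by $\alpha(a,b)=(b,0)$ and $\nabla(a,b)=(a+b',b)$. Suppose that the map $\alpha$ of $Y$ is not bijective. A nonzero vector in its kernel defines a map $E\to Y$, and a nonzero functional on its cokernel defines a map $Y\to E$. As $Y$ is regular, the first map is injective and the second is surjective. Since $\Gamma$ is hereditary, $\Ext^1(Y,Y)$ maps onto $\Ext^1(E,E)\ne0$.

(4) The bimodule $K\oplus K\partial$ is an extension of the bimodule $K$ by itself. The same then holds for all its iterated left and right duals, so these have dimension two on both sides. Hence the reflection functors of \cite{DR} can be iterated in both directions. They give derived equivalences between the triangular rings of these bimodules.

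A reflection at the sink sends an indecomposable module other than $P$, of dimension vector $(u,v)$, to an indecomposable module of dimension vector $(2u-v,u)$. It preserves $\delta$ and lowers the total dimension by $2\delta$. Its inverse sends $I$ to $P[1]$, and every other indecomposable module to a module. So an indecomposable module of nonzero defect is carried by a derived equivalence to a shift of a simple projective module. For that module the assertion is clear.

It remains to see that an indecomposable $Y$ of defect zero is regular. Otherwise it receives a nonzero map from an indecomposable $Y'$ of negative defect. Inverse reflections turn $Y'$ into a simple injective module, while $Y$ stays indecomposable of defect zero. The map is then a split monomorphism, which is impossible.
\end{proof}

\subsection{Localisation at cliques}

Let $H$ be $R$ or $\Gamma$. When $H=R$, put $P=R$ and call all differential modules regular. For a finite clique $S$, put
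\[
X_S=\bigoplus_{L\in S}L,\qquad \D_S=X_S^\perp\subseteq\D(H),
\]
and let $\lambda:\D(H)\to\D_S$ be the left adjoint of the inclusion. By \eqref{eq:adj}, $X_S$ is exceptional with endomorphism ring $F^S$. So every $Y\in\D(H)$ lies in a triangle
\[
\bigoplus_{L\in S}L\otimes_F\rHom(L,Y)\longrightarrow Y\longrightarrow\lambda Y\longrightarrow .
\]
If $Y$ is a module with $\Hom(X_S,Y)=0$, this becomes a short exact sequence
\begin{equation}\label{eq:univ}
0\longrightarrow Y\longrightarrow\lambda Y\longrightarrow\bigoplus_{L\in S}L\otimes_F\Ext^1(L,Y)\longrightarrow0 .
\end{equation}
This applies to $Y=H$. By Lemma~\ref{lem:std}(2), $\D_S\simeq\D(H_S)$ for the nonzero ring $H_S=\End(\lambda H)$.

Call $Y$ \emph{reduced} if it is regular and $\Hom(X_S,Y)=0=\Hom(Y,X_S)$. For reduced $Y$ and $Y'$, apply $\Hom(Y,-)$ to the sequence \eqref{eq:univ} for $Y'$. This gives an exact sequence
\begin{equation}\label{eq:ext}
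0\to\Ext^1(Y,Y')\to\Hom(\lambda Y,\lambda Y'[1])\to\bigoplus_{L\in S}\Ext^1(Y,L)\otimes_F\Ext^1(L,Y')\to0 .
\end{equation}

\begin{Lem}\label{lem:compact}
Assume that $H=R$ or $S\ne\emptyset$. Then $\lambda P$ generates $\D_S$. Every compact object of $\D_S$ is a finite direct sum of shifts of $\lambda P$ and of objects $\lambda Y$ with $Y$ reduced.
\end{Lem}

\begin{proof}
Call such a direct sum \emph{standard}. If $H=\Gamma$, choose $L\in S$ and let $P_1$ be the projective cover of $I$. The exact sequences
\[
0\to P\to P_1\to L\to0,\qquad 0\to P\to L\to I\to0
\]
give $\lambda P_1\simeq\lambda P$ and $\lambda I\simeq\lambda P[1]$. So $\lambda P$ is a generator in both cases.

We show that $\lambda Y$ is standard for every finitely generated $H$-module $Y$. Removing a submodule or a quotient that belongs to $S$ does not change $\lambda Y$. For $H=R$, split off the free part and use induction on the length. For $H=\Gamma$, induction on the length and Lemma~\ref{lem:gamma}(2) reduce us to the case $\Hom(X_S,Y)=0=\Hom(Y,X_S)$. Then $Y$ is regular by Lemma~\ref{lem:gamma}(1), and so is reduced.

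Since $H$ is hereditary and noetherian, every $Z\in\D^c(H)$ is a sum of shifts of finitely generated modules. Hence $\lambda Z$ is standard. By \eqref{eq:univ}, $\lambda P$ and the objects $\lambda Y$ with $Y$ reduced are $H_S$-modules. Each is the cone of a map between finitely generated projective $H_S$-modules. So they are finitely presented and have projective dimension at most one.

Let $X\in\D_S$ be compact. It is a summand of some $\lambda Z$ by Lemma~\ref{lem:std}(1). Its cohomology modules are therefore finitely presented of projective dimension at most one, and $X\simeq\bigoplus_iH^i(X)[-i]$. Finally, a finitely presented $H_S$-module is $H^0$ of the cone of a map $(\lambda H)^m\to(\lambda H)^n$. By the full faithfulness in Lemma~\ref{lem:std}(1), this cone is isomorphic to some $\lambda Z$ with $Z$ compact. So the cone and its $H^0$ are standard.
\end{proof}

\begin{Prop}\label{prop:cliques}
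Let $S$ be a finite clique. For every finite clique $S_1\supsetneq S$, the category $\D_S$ has an admissible recollement with outer terms $\D_{S_1}$ and $\D(F^{S_1\setminus S})$. If $H=R$ or $S\ne\emptyset$, there are no others. If $H=\Gamma$ and $S=\emptyset$, all other admissible recollements have both outer terms equivalent to $\D(K)$.
\end{Prop}

\begin{proof}
The object $X_{S_1\setminus S}$ lies in $\D_S$ and is exceptional there. It generates the stated recollement.

Conversely, let $X\in\D_S$ be a nonzero exceptional object that is not a generator. Assume first that $H=R$ or $S\ne\emptyset$. By Lemma~\ref{lem:compact},
\[
X\simeq\bigoplus_i\lambda Y_i[n_i]
\]
with all $Y_i$ reduced. By \eqref{eq:ext}, $\Ext^1(Y_i,Y_i)=0$. Lemmas~\ref{lem:gamma}(3) and~\ref{lem:rigid} allow us to assume that each $Y_i$ is a differential module of rank one. It does not belong to $S$, because it is reduced.

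If $Y_i$ were not adjacent to some $L\in S$, then both $\Ext^1(Y_i,L)$ and $\Ext^1(L,Y_i)$ would be nonzero. By \eqref{eq:ext}, $\lambda Y_i$ would have a self-extension. So $Y_i$ is adjacent to all of $S$, and $\lambda Y_i=Y_i$.

If $Y_i$ and $Y_j$ were neither isomorphic nor adjacent, then $\Hom(X,X[m])$ would be nonzero for both $m=1+n_i-n_j$ and $m=1+n_j-n_i$. These two integers cannot both be zero. Hence $S_1=S\cup\{Y_i\}_i$ is a clique, and $\thick(X)=\thick(X_{S_1\setminus S})$.

Now let $H=\Gamma$ and $S=\emptyset$. Then $X$ is a sum of shifts of indecomposable modules. If all of them are regular, the argument above applies. Otherwise let $Y$ be a non-regular one. By Lemma~\ref{lem:gamma}(4), $X^\perp$ is a nonzero localising subcategory of $Y^\perp\simeq\D(K)$. So $X^\perp=Y^\perp$, and then $\Tria(X)=\Tria(Y)\simeq\D(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:her}]
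Take for $F$ the algebraic closure of the given field. By Proposition~\ref{prop:cliques}, a stratification of $\D(R)$ consists of a strictly increasing chain of finite cliques, together with stratifications of finite products of copies of $F$. The chain is either infinite or ends in a maximal clique, and every such chain occurs. Therefore:
\begin{itemize}
\item the finite elements of $\LL(R)$ are the numbers $|S|+1$, where $S$ is a finite maximal clique of $\mathscr G$;
\item $\infty\in\LL(R)$ if and only if $\mathscr G$ has an infinite clique.
\end{itemize}
The same proposition, together with the recollement given by the triangular form of $\Gamma$, shows that
\[
\LL(\Gamma)=\LL(R)\cup\{2\}.
\]
For $\LL=\{2\}$, take $\Omega=\{0\}$. It remains to realise any nonempty set $\LL\subseteq\{3,4,\dots,\infty\}$ as $\LL(R)$.

The field $F$ has infinite dimension over $\mathbb Q$. Choose pairwise disjoint subsets $Z_\ell$, for $\ell\in\LL$, of a $\mathbb Q$-linearly independent subset of $F$. Let $|Z_\ell|=\ell-1$ for finite $\ell$, and let $Z_\infty$ be countably infinite. Put
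\[
\Omega=\bigcup_{\ell\in\LL}\{z-w\mid z,w\in Z_\ell\}.
\]
The vertices of $\mathscr G$ form an abelian group under the tensor product. This group contains $F$, by Proposition~\ref{prop:field}(1), and $\mathscr G$ is its Cayley graph with respect to $\Omega\setminus\{0\}$.

Translate a given nonempty clique so that it contains $0$. Its other elements have the form $z-w$, with $z\ne w$ in some $Z_\ell$. By linear independence, two such elements $z-w$ and $z_1-w_1$ can be adjacent only if $z=z_1$ or $w=w_1$. So they all have the same $z$, or they all have the same $w$. Thus every clique lies in a translate of some $Z_\ell$ or $-Z_\ell$.

These translates are themselves cliques. A translate of $\pm Z_\ell$ can lie in a translate of $\pm Z_m$ only if $\ell=m$, as one sees by comparing differences. Hence the finite maximal cliques have exactly the cardinalities $\ell-1$ with $\ell\in\LL$ finite, and an infinite clique exists if and only if $\infty\in\LL$. So $\LL(R)=\LL$ and $\LL(\Gamma)=\LL\cup\{2\}$.
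\end{proof}

\section{Examples}\label{sec:ex}

\begin{Ex}
Let $k$ be any field and $n\ge2$. Take $W=k\epsilon\oplus k^n$ and $V=\{1,\dots,n,w\}$. Let $I_i$ be the $i$-th coordinate line of $k^n$, let $I_w=k^n$, and let the attaching maps be the inclusions. The resulting special algebra $A$ has dimension $11n+8$ and $n+2$ simple modules. The map $\mu_S$ is injective exactly when $S\subseteq\{1,\dots,n\}$ or $S=\{w\}$. Proposition~\ref{prop:special} gives
\[
\LL(A)=\{2,\,n+1\}.
\]
For $n=3$, this is an algebra of dimension $41$ with stratifications of lengths $2$ and $4$, and none of length $3$.
\end{Ex}

\begin{Ex}\label{ex:inf}
Take $F=\mathbb C$ and $\Omega=\mathbb C$ in Proposition~\ref{prop:field}. The maximal cliques of $\mathscr G$ are the cosets of $\mathbb C$, so they are all infinite. Hence $\LL(K[\partial])=\{\infty\}$, and the hereditary artinian ring
\[
\Gamma=\begin{pmatrix}K&K\oplus K\partial\\0&K\end{pmatrix}
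\]
has $\LL(\Gamma)=\{2,\infty\}$. Its triangular form gives a stratification whose factors are two copies of the field $K$. Localising successively at $L_0,L_1,L_2,\dots$ gives a stratification whose factors are infinitely many copies of $\mathbb C$.
\end{Ex}

\end{document}
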